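\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bfseries A Short Proof of Brown Measure Convergence\\
for Arbitrary GUE Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Collins, Kitagawa, Miyagawa, Yuan
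and Zhong that the eigenvalues of any noncommutative polynomial in
independent GUE matrices are asymptotically distributed according to the
Brown measure of its free limit. All conclusions of that theorem are
recovered, including almost-sure convergence and superpolynomial deviation
bounds. The proof needs no least-singular-value estimate, no covering
argument, and no regularity theorem for the free limit. It compares the
determinant of a linear pencil with the regularized determinant of a large
corner. The small singular values of the corner can be compensated by a
suitable choice of the remaining rows and columns, and a Remez inequality
shows that Gaussian rows and columns do almost as well.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The problem and the results}
Fix a polynomial $P\in\C\langle x_1,\ldots,x_k\rangle$. Write
$G^{(n)}=(G_1^{(n)},\ldots,G_k^{(n)})$ for a tuple of independent
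normalized $n\times n$ GUE matrices and $s=(s_1,\ldots,s_k)$ for a free
standard semicircular family, and put
\[
 A_n=P(G^{(n)}),\qquad A=P(s).
\]
The $*$-moments of $A_n$ converge to those of $A$ \cite{Voi}. Since $A_n$
need not be normal, this does not determine the limit of its eigenvalue
distribution.

The candidate for that limit is defined through determinants. Let
$(\mathcal M,\tau)$ be a von Neumann algebra with a faithful normal tracial
state. For $T\in M_m(\mathcal M)$ and $\eta>0$, put
\[
 D_\eta(T)=\tfrac12(\Tr\otimes\tau)\log(T^*T+\eta^2),\qquad
 D(T)=\lim_{\eta\downarrow0}D_\eta(T)\in[-\infty,\infty).
\]
The limit is decreasing, and $e^{D(T)/m}$ is the Fuglede--Kadison
determinant of $T$. We always give $M_n(\C)$ the trace $\tr_n=n^{-1}\Tr$,
so that $D(T)=n^{-1}\log|\det T|$ for $T\in M_m(M_n(\C))$. The \emph{Brown
measure} of $T\in\mathcal M$ is the compactly supported probability measure
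$\mu_T$ with
\begin{equation}\label{eq:brown}
 U_T(z):=D(T-z)=\int\log|z-\lambda|\dd\mu_T(\lambda)\qquad(z\in\C).
\end{equation}
For a matrix it is the empirical eigenvalue distribution. Let
$b(T)=\int|z|^2\dd\mu_T(z)$.

The convergence of $\mu_{A_n}$ to $\mu_A$ was conjectured by Belinschi,
\'Sniady and Speicher \cite{BSS}. Collins, Kitagawa, Miyagawa, Yuan and
Zhong proved it in the following form \cite[Theorem 1.1]{CKMYZ}.

\begin{theorem}[Convergence to the Brown measure]\label{thm:main}
For every $P$, and for every coupling of the tuples $G^{(n)}$, almost
surely $\mu_{A_n}\to\mu_A$ weakly and $U_{A_n}\to U_A$ in
$L^1_{\mathrm{loc}}(\C)$. In addition, for all compact $K\subset\C$ and all
$t,q>0$:
\begin{enumerate}[label=(\alph*)]
\item $\E\|U_{A_n}-U_A\|_{L^1(K)}\to0$;
\item $b(A_n)\to b(A)$ almost surely;
\item $\Pp\{\|U_{A_n}-U_A\|_{L^1(K)}>t\}+\Pp\{|b(A_n)-b(A)|>t\}
 =O_{P,K,t,q}(n^{-q})$.
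\end{enumerate}
\end{theorem}

Our purpose is to give a short proof of this theorem. We derive it from a
statement about \emph{monic pencils}, that is, expressions
\[
 L(x)=I_m\otimes1-\sum_{j=1}^kB_j\otimes x_j,\qquad B_j\in M_m(\C).
\]
Say that random variables $Z_n$ with values in $[-\infty,\infty)$
\emph{converge rapidly} to $\Lambda\in[-\infty,\infty)$ if
$\Pp\{Z_n\notin\mathcal O\}=O(n^{-q})$ for every neighborhood $\mathcal O$
of $\Lambda$ and every $q>0$. Rapid convergence is preserved by finite
sums.

\begin{theorem}[Determinants of monic pencils]\label{thm:pencil}
For every monic pencil $L$, the sequence $D(L(G^{(n)}))$ converges rapidly
to $D(L(s))$.
\end{theorem}

The paper \cite{CKMYZ} also identifies $\supp\mu_A$ with the spectrum of
$A$, combines this with Theorem~\ref{thm:main} to obtain Hausdorff
convergence of spectra, and gives an algorithm for $\mu_A$. Those results
rest on a separate analysis of a Dyson equation, which we do not revisit.

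\subsection{Main ideas}
The upper bound in Theorem~\ref{thm:pencil} follows from $D\le D_\eta$. For
the lower bound we may assume that the $B_j$ generate $M_m(\C)$. We split
$G^{(n)}$ into its top-left $N\times N$ \emph{corner} $X$ and the remaining
entries, which we call the \emph{border}. The width $n-N$ of the border is
of order $\epsilon n/\log n$.

\paragraph{One good border exists.}
Let $E$ be a matrix of rank $r$. An explicit border of width $O(r)$ extends
$X$ to a tuple $Y$ with $\det L(Y)=\det(L(X)+E)$
(Lemma~\ref{lem:border}). We choose $E$ to raise the polynomially small
singular values of $L(X)$. Then $|\det L(Y)|$ is essentially at least a
regularized determinant of $L(X)$. This border depends on $X$ and need not
be Hermitian.

\paragraph{A Gaussian border is almost as good.}
Given $X$, the determinant is a polynomial in the border of degree
$O(n-N)$. By a Remez inequality (Lemma~\ref{lem:remez}), replacing the good
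border by the Gaussian one typically costs a factor $n^{-O(n-N)}$. This is
$e^{-O(\epsilon n)}$, which is acceptable.

\paragraph{The border is wide enough.}
It remains to know that $L(X)$ has only $o(n/\log n)$ polynomially small
singular values. Each singular value below $\eta^2$ contributes at least
$N^{-1}\log(1/\eta)$ to $D_\eta(L(X))-D_{\eta^3}(L(X))$. For
$\eta=n^{-1/8}$ both terms tend to $D(L(s))$
(Proposition~\ref{prop:corner}). If this limit is finite, the count
follows. If it is $-\infty$, there is no lower bound to prove.

\subsection{Related literature}
\paragraph{Convergence to Brown measures.}
Polynomials in Ginibre matrices without adjoints were treated by Cook,
Guionnet and Husson \cite{CGH} in degree two and by Han \cite{Han} in all
degrees. The proof of Theorem~\ref{thm:main} in \cite{CKMYZ} extends Han's
covering argument to Ginibre pencils with deterministic means, counts small
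singular values by a theorem of Banna and Mai \cite{BM}, and returns to the
GUE through a complex rotation and a Cartan estimate. Han \cite{HanWigner}
then proved convergence in probability for Wigner matrices under density
and moment assumptions. His proof needs no rotation. It uses a covering
argument to bound the inverse of the pencil by the logarithmic gradient of
its determinant, and then applies polynomial anticoncentration.

The main step in each of these works is a polynomial lower bound for a
least singular value. Such bounds are of independent interest; we neither
use nor recover them. We do retain the reduction to irreducible pencils
from \cite[Section 3.1]{Han}, and we share with \cite{HanWigner} the use of
anticoncentration for the determinant. The passage from determinants to
measures is the usual Hermitization argument; see \cite{BC} and
\cite[Section 3.4]{CKMYZ}.

\paragraph{Corners and borders.}
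Sah, Sahasrabudhe and Sawhney \cite{SSS} prove the sparse circular law by
comparing a determinant with a truncated determinant of a large corner.
They add rows and columns one at a time, whereas we add the whole border at
once. Lemma~\ref{lem:border} is a version of the algebraization trick of
Klep and Vol\v ci\v c \cite[Lemma 3.1]{KV} in which the number of new rows
is controlled by a rank. Extensions of matrix tuples that make a pencil
invertible are studied in \cite{Vol,JKV}. Our contribution is to combine
such a construction with a Remez inequality.

\paragraph{Analytic tools.}
Lemma~\ref{lem:remez} is a crude relative of the inequalities of Brudnyi
and Ganzburg \cite{BG} and of Carbery and Wright \cite{CW}. Its proof uses
the classical restriction to rays through a point. The Cartan step of
\cite[Section 3.4]{CKMYZ} likewise averages a one-variable estimate over a
family of Gaussian vectors. Rates of the kind in Lemma~\ref{lem:rate} go
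back to Haagerup and Thorbj\o rnsen \cite{HT}, and are obtained by
interpolation in \cite{CGP,BBvH}. We include a short proof that splits the
matrix in two, in the manner of Guerra and Toninelli \cite{GT}.

\subsection{Organization}
Section~\ref{sec:prelim} lists the classical facts that we assume and
recalls linearization. Section~\ref{sec:weak} deduces
Theorem~\ref{thm:main} from Theorem~\ref{thm:pencil}, which is proved in
Section~\ref{sec:pencil}.

\section{Technical preliminaries}\label{sec:prelim}
We write $\|\cdot\|$ for the operator or Euclidean norm. The
Hilbert--Schmidt norm $\|\cdot\|_{\HS}$ is unnormalized, and
$\|X\|_{\HS}^2=\sum_j\|X_j\|_{\HS}^2$ for a tuple $X$. Constants $C,c>0$
may change from line to line and never depend on the matrix size.

\subsection{Gaussian matrices}
The Hermitian matrices $e_ae_a^*$, $(e_ae_b^*+e_be_a^*)/\sqrt2$ and
$i(e_ae_b^*-e_be_a^*)/\sqrt2$, with $a<b$ in the last two cases, form an
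orthonormal basis of $M_n(\C)$. By definition, the coordinates of the
matrices $\sqrt n\,G_j^{(n)}$ in this basis are independent standard real
Gaussians. We use three standard facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G:free} For every noncommutative polynomial $Q$,
$\E\tr_nQ(G^{(n)})\to\tau(Q(s))$ \cite{Voi}.
\item\label{G:conc} If $\xi$ is a real Gaussian vector with covariance at
most $vI$ and $F$ is real and $\kappa$-Lipschitz, then
$\operatorname{Var}F(\xi)\le v\kappa^2$ and
$\Pp\{|F(\xi)-\E F(\xi)|>t\}\le2e^{-t^2/(2v\kappa^2)}$
\cite[Theorems 3.20 and 5.6]{BLM}.
\item\label{G:norm} $\sup_n\E\|G_1^{(n)}\|<\infty$ \cite[Section 2.3]{Tao}.
\end{enumerate}

\subsection{Determinants and Brown measures}
From \cite{FK,Brown} (see also \cite[Section 2]{HS}) we take the existence
of $\mu_T$, the fact that it is supported in the spectrum of $T$, and the
identities
\begin{equation}\label{eq:det}
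 D(ST)=D(S)+D(T),\qquad
 D\begin{pmatrix}S&*\\0&T\end{pmatrix}
 =D\begin{pmatrix}S&0\\ *&T\end{pmatrix}=D(S)+D(T).
\end{equation}
They hold in $[-\infty,\infty)$ for all square matrices $S,T$ over
$\mathcal M$, of equal size in the first identity. For $h\in
C_c^\infty(\C)$ and compact $K\subset\C$, formula \eqref{eq:brown} gives
\begin{equation}\label{eq:green}
 \int h\dd\mu_T=\frac1{2\pi}\int(\nabla^2h)\,U_T\dd^2z,\qquad
 \|U_T\|_{L^2(K)}\le C_K\log(2+\|T\|).
\end{equation}
The equality is Green's formula. The bound is Minkowski's inequality for
the functions $\log|\cdot-\lambda|$ with $|\lambda|\le\|T\|$. In particular
$U_T$ is finite almost everywhere.

The derivative of $D_\eta$ at $T\in M_m(\mathcal M)$ in the direction $Z$
is $\Re(\Tr\otimes\tau)((T^*T+\eta^2)^{-1}T^*Z)$, and
$\|(T^*T+\eta^2)^{-1}T^*\|\le1/(2\eta)$. Therefore
\begin{equation}\label{eq:lip}
 |D_\eta(S)-D_\eta(T)|\le\frac{\sqrt m}{2\eta}\|S-T\|_2,\qquad
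 \text{where }\|Z\|_2^2=(\Tr\otimes\tau)(Z^*Z).
\end{equation}

\subsection{Linearization}
Call a monic pencil \emph{irreducible} if its coefficients $B_j$ are not
all zero and have no common invariant subspace other than $0$ and $\C^m$.
By Burnside's theorem \cite{LR}, they then generate $M_m(\C)$ as a unital
algebra. The span of the nonempty words in the $B_j$ is a nonzero ideal,
so it is $M_m(\C)$. Multiplying this span by itself gives
\begin{equation}\label{eq:burnside}
 \operatorname{span}\{B_{j_0}B_{j_1}\cdots B_{j_p}:p\ge1\}=M_m(\C).
\end{equation}

\begin{lemma}\label{lem:linear}
In both statements below, $x$ ranges over all $k$-tuples in all algebras
$(\mathcal M,\tau)$.
\begin{enumerate}[label=(\alph*)]
\item For $z\ne P(0)$ there is a monic pencil $L$ such that
$D(P(x)-z)=\log|P(0)-z|+D(L(x))$ for all $x$.
\item For every monic pencil $L$ there is a finite, possibly empty, family
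of irreducible pencils $L_i$ such that $D(L(x))=\sum_iD(L_i(x))$ for all
$x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use Higman's trick \cite{Hig}. Let $T$ be a square matrix of
polynomials with $T(0)=I$, initially $T=(P-z)/(P(0)-z)$. If an entry has a
term of degree at least two, delete that term to get $T'$. Then $T=T'-uv$
for a column $u$ and a row $v$, each with a single nonzero entry that is a
nonconstant monomial. Replace $T$ by
\[
 \begin{pmatrix}T'&u\\v&1\end{pmatrix}
 =\begin{pmatrix}I&u\\0&1\end{pmatrix}
  \begin{pmatrix}T&0\\v&1\end{pmatrix}.
\]
The value at $0$ is again the identity, and $D(T(x))$ is unchanged by
\eqref{eq:det}. The sum of $\deg-1$ over all nonconstant terms drops by
one, so the process ends at a monic pencil.

(b) In a basis adapted to a maximal chain of common invariant subspaces,
$L$ is block triangular, and each diagonal block is irreducible or equal to
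$1$. Apply \eqref{eq:det}.
\end{proof}

\section{Weak convergence for GUE polynomials}\label{sec:weak}
This section assumes Theorem~\ref{thm:pencil}. The constants in that
theorem depend on the pencil, and hence on $z$. We integrate in $z$ by
conditioning on the bad event, which requires no uniformity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $V_n=U_{A_n}-U_A$. By Lemma~\ref{lem:linear}(a) and
Theorem~\ref{thm:pencil}, $V_n(z)\to0$ rapidly for almost every $z$. By
\ref{G:conc} and \ref{G:norm}, there is $R\ge\|A\|$ with
$\Pp\{\|A_n\|>R\}\le Ce^{-cn}$.

\textit{Step 1: the deviation bounds.}
Let $\mathcal B_n=\{\|A_n\|\le R,\ \|V_n\|_{L^1(K)}>t\}$. Suppose that
$\Pp(\mathcal B_n)\ge n^{-q}$ along a subsequence, and put
$\Pp_n=\Pp(\,\cdot\mid\mathcal B_n)\le n^q\Pp$ there. For every $\delta>0$
and almost every $z$, rapid convergence gives
$\Pp_n\{|V_n(z)|>\delta\}\to0$. On $\mathcal B_n$ we have
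$\|V_n\|_{L^2(K)}\le C$ by \eqref{eq:green}. Hence, by Cauchy--Schwarz,
\[
 t\le\E_n\|V_n\|_{L^1(K)}
 \le\delta\operatorname{Area}(K)
   +C\Bigl(\int_K\Pp_n\{|V_n(z)|>\delta\}\dd^2z\Bigr)^{1/2}.
\]
The integral tends to zero by dominated convergence, which is a
contradiction for small $\delta$. This bounds the first probability in (c).
Now take $h\in C_c^\infty(\C)$ equal to $|z|^2$ on $\{|z|\le R\}$. If
$\|A_n\|\le R$, then \eqref{eq:green} gives
$|b(A_n)-b(A)|\le C\|V_n\|_{L^1(\supp h)}$. This completes (c).

\textit{Step 2: convergence.}
By (c) with $q=2$ and the Borel--Cantelli lemma, almost surely $V_n\to0$ in
$L^1_{\mathrm{loc}}$ and $b(A_n)\to b(A)$. By \eqref{eq:green},
$\mu_{A_n}\to\mu_A$ vaguely on this event, and hence weakly, because
$\mu_A$ is a probability measure. Finally, \eqref{eq:green} and
\ref{G:norm} give
\[
 \E\|V_n\|_{L^1(K)}^2\le C\,\E\log^2(2+\|A_n\|)
 \le C\Bigl(1+\sum_j\E\|G_j^{(n)}\|\Bigr)\le C.
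\]
Thus $\|V_n\|_{L^1(K)}$ is uniformly integrable, and (a) follows.
\end{proof}

\section{Determinants of monic pencils}\label{sec:pencil}
We now prove Theorem~\ref{thm:pencil}. Section~\ref{ss:border} constructs
the good border, and Section~\ref{ss:remez} gives the inequality that
compares it with a Gaussian one. Section~\ref{ss:corner} finds the limit of
the regularized determinants of the corner. Section~\ref{ss:end} combines
the three.

\subsection{Low-rank perturbations as borders}\label{ss:border}

\begin{lemma}\label{lem:border}
For every irreducible pencil $L$ there is $\ell\ge1$ with the following
property. Let $X\in M_N(\C)^k$, let $E\in M_m(\C)\otimes M_N(\C)$ satisfy
$\|E\|\le1$, and let $n\ge N+\ell\rank E$. Then there is $Y\in M_n(\C)^k$,
with corner $X$ and all border entries of modulus at most $\ell$, such that
\[
 \det L(Y)=\det(L(X)+E).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:burnside}, fix a basis $(B_w)$ of $M_m(\C)$ consisting of
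words of length at least two, and write $-E=\sum_wB_w\otimes E_w$. Each
$E_w$ is a fixed linear combination of the $m^2$ blocks of $E$. So
$\|E_w\|\le C$ and $\rank E_w\le m^2\rank E$. By the singular value
decomposition, $-E$ is a sum of at most $m^4\rank E$ terms
\begin{equation}\label{eq:term}
 B_{j_0}B_{j_1}\cdots B_{j_p}\otimes uv^*,\qquad
 1\le p\le C,\quad u,v\in\C^N,\quad\|u\|,\|v\|\le C.
\end{equation}
Give each term its own $p$ vectors $f_1,\ldots,f_p$ from the list
$e_{N+1},\ldots,e_n$. There are enough of them if $\ell$ is large. Start
from the matrices $X_j\oplus0$, and for each term add
\[
 uf_1^*,\quad f_1f_2^*,\quad\ldots,\quad f_{p-1}f_p^*,\quad f_pv^*
\]
to the matrices with indices $j_0,j_1,\ldots,j_p$, respectively. Call the
result $Y$. Its border entries are bounded by a constant depending only on
$L$.

Compressed to the corner and the vectors of one term, $L(Y)$ reads
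\[
 \left(\begin{array}{c|cccc}
 L(X)&-B_{j_0}\otimes u&&&\\ \hline
 &I_m&-B_{j_1}&&\\
 &&\ddots&\ddots&\\
 &&&I_m&-B_{j_{p-1}}\\
 -B_{j_p}\otimes v^*&&&&I_m
 \end{array}\right).
\]
The lower right block has determinant one. The $(1,p)$ entry of its inverse
is $B_{j_1}\cdots B_{j_{p-1}}$, read as $I_m$ if $p=1$. Taking the Schur
complement therefore subtracts exactly \eqref{eq:term} from $L(X)$. The
full lower right block of $L(Y)$ is the direct sum of these blocks and of
an identity for the unused vectors. Its determinant is one and its Schur
complement is $L(X)+E$.
\end{proof}

\subsection{A Remez inequality}\label{ss:remez}
We start in one variable. Let $f\not\equiv0$ be a complex polynomial of
degree at most $d$, where $d\ge1$. Let $w\in\C$, and let $J\subset\R$ be an
interval of length $|J|>0$ on which $|t-w|\le\rho$. Then
\begin{equation}\label{eq:onevar}
 \frac1{|J|}\int_J\Bigl|\frac{f(w)}{f(t)}\Bigr|^{1/(2d)}\dd t
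 \le1+3\sqrt{\rho/|J|}.
\end{equation}
Indeed, by factoring $f$ and applying H\"older's inequality, it suffices to
treat $d=1$ and $f(t)=t-\zeta$. The integrand is then at most
$1+\rho^{1/2}|t-\zeta|^{-1/2}$, and
$\int_J|t-\zeta|^{-1/2}\dd t\le\sqrt{8|J|}$.

\begin{lemma}\label{lem:remez}
Let $f$ be a polynomial on $\C^M$ of total degree at most $d$, where
$M,d\ge1$, and let $\xi$ be a standard Gaussian vector in $\R^M$. For every
$w\in\C^M$ with $f(w)\ne0$,
\[
 \E\Bigl|\frac{f(w)}{f(\xi)}\Bigr|^{1/(2d)}\le72\sqrt{M+\|w\|^2}.
\]
\end{lemma}
\begin{proof}
\textit{Step 1: a real point.}
Apply \eqref{eq:onevar} to $t\mapsto f(\Re w+t\Im w)$, with the point $i$,
$J=[0,1]$ and $\rho=\sqrt2$. This yields $y\in\R^M$ with
$\|y\|^2\le2\|w\|^2$ and $|f(w)|^{1/(2d)}\le5|f(y)|^{1/(2d)}$.

\textit{Step 2: dilation about that point.}
Put $\delta=(M+\|w\|^2)^{-1}$ and $\xi_t=y+t(\xi-y)$, and let $\gamma$ be
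the density of $\xi$. For $t\in J=[1,1+\delta]$, convexity of $\|\cdot\|^2$
shows that the density of $\xi_t$ satisfies
\[
 t^{-M}\gamma\bigl(t^{-1}x+(1-t^{-1})y\bigr)
 \ge e^{-\delta M-\delta\|y\|^2/2}\gamma(x)\ge e^{-1}\gamma(x).
\]
Averaging over $t\in J$, we obtain
\[
 \E\Bigl|\frac{f(y)}{f(\xi)}\Bigr|^{1/(2d)}
 \le e\,\E\,\frac1\delta\int_J
     \Bigl|\frac{f(\xi_0)}{f(\xi_t)}\Bigr|^{1/(2d)}\dd t
 \le e\bigl(1+3\sqrt{2/\delta}\bigr).
\]
The last step is \eqref{eq:onevar} for $t\mapsto f(\xi_t)$, with the point
$0$ and $\rho=2$. Since $5e(1+3\sqrt2)<72$, the lemma follows.
\end{proof}

\subsection{Regularized determinants of the corner}\label{ss:corner}

\begin{lemma}\label{lem:rate}
For a monic pencil $L$ and all $n\ge1$ and $\eta,t>0$,
\[
 \Pp\bigl\{|D_\eta(L(G^{(n)}))-D_\eta(L(s))|>t+Cn^{-2}\eta^{-4}\bigr\}
 \le2e^{-ct^2n^2\eta^2},
\]
where $C,c$ depend only on $m$, $k$ and an upper bound for
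$\max_j\|B_j\|$.
\end{lemma}
\begin{proof}
By \eqref{eq:lip}, the function $X\mapsto D_\eta(L(X))$ on tuples of size
$n$ is $C/(\eta\sqrt n)$-Lipschitz for $\|\cdot\|_{\HS}$. So \ref{G:conc}
gives the stated concentration about the mean
$g_n=\E D_\eta(L(G^{(n)}))$. By \ref{G:free}, the expected spectral
distribution of $L(G^{(n)})^*L(G^{(n)})$ converges in moments to the
compactly supported distribution of $L(s)^*L(s)$. It thus converges weakly,
with bounded first moments, and so $g_n\to D_\eta(L(s))$ for fixed $\eta$.
It remains to prove
\begin{equation}\label{eq:double}
 |g_n-g_{2n}|\le Cn^{-2}\eta^{-4}
\end{equation}
and to sum this bound over $n,2n,4n,\ldots$.

\textit{Step 1: interpolation.}
For a Hermitian tuple $X$ of size $2n$, put
\[
 \mathcal R=\begin{pmatrix}-i\eta&L(X)\\L(X)^*&-i\eta\end{pmatrix}^{-1}
 =\sum_{a,b=1}^{2n}\mathcal R_{ab}\otimes e_ae_b^*,\qquad
 H_j=\begin{pmatrix}0&B_j\\B_j^*&0\end{pmatrix},
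\]
where $\mathcal R_{ab}\in M_{2m}(\C)$. Then $\|\mathcal R\|\le1/\eta$ and
$F(X):=D_\eta(L(X))=\frac1{4n}\log|\det\mathcal R^{-1}|$. The second
derivative of $F$ in the direction of a Hermitian tuple $Z$ is
\[
 F''(X)[Z]=-\frac1{4n}\Re\Tr
   \Bigl[\Bigl(\mathcal R\sum_jH_j\otimes Z_j\Bigr)^2\Bigr].
\]
Let $X^0=G^{(2n)}$, let $X^1$ be the direct sum of two copies of $G^{(n)}$,
all three independent, and put $X^v=\sqrt v\,X^1+\sqrt{1-v}\,X^0$ for
$0\le v\le1$. Let $\chi_a=1$ for $a\le n$ and $\chi_a=-1$ for $a>n$. Then
\[
 \E X^v_j(a,b)X^v_{j'}(b',a')
 =\delta_{jj'}\delta_{aa'}\delta_{bb'}\frac{1+v\chi_a\chi_b}{2n}.
\]
With $Z^0,Z^1$ independent copies of $X^0,X^1$, Gaussian integration by
parts gives
\begin{align*}
 \frac{\mathrm d}{\mathrm dv}\E F(X^v)
 &=\tfrac12\E\bigl(F''(X^v)[Z^1]-F''(X^v)[Z^0]\bigr)\\
 &=-\frac1{16n^2}\sum_{j,a,b}\chi_a\chi_b\,
    \Re\E\Tr(\mathcal R_{aa}H_j\mathcal R_{bb}H_j)
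 =-\frac14\sum_j\Re\E\Tr(WH_jWH_j),
\end{align*}
where $W=\frac1{2n}\sum_a\chi_a\mathcal R_{aa}$ is evaluated at $X^v$.

\textit{Step 2: the matrix $W$ is small.}
Exchanging the two halves of $\{1,\ldots,2n\}$ preserves the law of $X^v$
and changes the sign of $W$. Hence $\E W=0$. By the resolvent identity and
Cauchy--Schwarz, each entry of $W$ is a $C/(\eta^2\sqrt n)$-Lipschitz
function of $X$. The covariance of $X^v$ is at most $n^{-1}I$, so
\ref{G:conc} gives $\E\|W\|_{\HS}^2\le Cn^{-2}\eta^{-4}$. Since
$\E F(X^0)=g_{2n}$ and $\E F(X^1)=g_n$, this proves \eqref{eq:double}.
\end{proof}

A corner of $G^{(n)}$ is a normalized GUE tuple multiplied by a factor
slightly smaller than one. We choose the size of the corner so that this
factor does not affect the limit.

\begin{proposition}\label{prop:corner}
Let $L$ be a monic pencil with $\Lambda=D(L(s))>-\infty$, and let
$\epsilon>0$. For large $n$ there are deterministic integers $N=N(n)$ with
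\begin{equation}\label{eq:width}
 \frac{\epsilon n}{\log n}\le n-N\le\frac{5\epsilon n}{\log n}
\end{equation}
such that the $N\times N$ corner $X$ of $G^{(n)}$ has the following
property. If $\eta=n^{-\beta}$ with fixed $0<\beta<1/2$, then
$D_\eta(L(X))\to\Lambda$ rapidly.
\end{proposition}
\begin{proof}
\textit{Step 1: choice of the factor.}
Let $\nu$ be the Brown measure of $\sum_jB_j\otimes s_j$ for the trace
$m^{-1}\Tr\otimes\tau$. By \eqref{eq:brown},
$D(L(\theta s))=m\int\log|1-\theta\lambda|\dd\nu(\lambda)$ for $\theta>0$.
Put $h=\epsilon/\log n$ and $J_n=[1-2h,1-h]$. Then
\[
 \frac1h\int_{J_n}\bigl(\Lambda-D(L(\theta s))\bigr)_+\dd\theta
 \le m\int\biggl[\frac1h\int_{J_n}
   \log^+\Bigl|\frac{1-\lambda}{1-\theta\lambda}\Bigr|\dd\theta\biggr]
   \dd\nu(\lambda).
\]
For each $\lambda$, the bracket tends to zero as $n\to\infty$. It is at
most $2(1+3\sqrt2)$, by the inequality $\log^+x\le2\sqrt x$ and
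\eqref{eq:onevar} with $d=1$, $w=1$ and $\rho=2h$. By dominated
convergence, there are $\theta_n\in J_n$ with
$D(L(\theta_ns))\ge\Lambda-o(1)$.

\textit{Step 2: the limit.}
Set $N=\lfloor\theta_n^2n\rfloor$. Since $h\le1-\theta_n^2\le4h$, this
satisfies \eqref{eq:width} for large $n$. The corner $X$ has the law of
$\alpha_nG^{(N)}$, where $\alpha_n=\sqrt{N/n}=\theta_n+O(1/n)$. For fixed
$\delta>0$ and large $n$, monotonicity in $\eta$ and \eqref{eq:lip} give
\[
 D(L(\theta_ns))-\frac C{n\eta}\le D_\eta(L(\alpha_ns))
 \le D_\delta(L(s))+\frac{C(1-\alpha_n)}\delta.
\]
Letting $n\to\infty$ and then $\delta\downarrow0$ shows that
$D_\eta(L(\alpha_ns))\to\Lambda$. Now apply Lemma~\ref{lem:rate} at size
$N$ to the pencil with coefficients $\alpha_nB_j$. As $\beta<1/2$, we have
$N^{-2}\eta^{-4}\to0$, and $N^2\eta^2\ge n$ for large $n$.
\end{proof}

\subsection{Completion of the proof}\label{ss:end}

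\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
By Lemma~\ref{lem:linear}(b) we may assume that $L$ is irreducible. Put
$\Lambda=D(L(s))$. Given a real $a>\Lambda$, fix $\eta$ with
$D_\eta(L(s))<a$. Since $D\le D_\eta$, Lemma~\ref{lem:rate} shows that
$\Pp\{D(L(G^{(n)}))>a\}\le Ce^{-cn^2}$. This proves the theorem if
$\Lambda=-\infty$.

Assume now that $\Lambda$ is finite, and fix $t,q>0$. It remains to show
\begin{equation}\label{eq:goal}
 \Pp\{D(L(G^{(n)}))<\Lambda-3t\}=O(n^{-q}).
\end{equation}
With $\ell$ from Lemma~\ref{lem:border}, put
\[
 \epsilon=\frac t{20m(q+2)},\qquad
 \delta=\min\Bigl\{t,\frac\epsilon{16\ell}\Bigr\},\qquad
 \eta=n^{-1/8},
\]
and take $N$ and $X$ from Proposition~\ref{prop:corner}. With probability
$1-O(n^{-q})$,
\begin{equation}\label{eq:good}
 |D_\eta(L(X))-\Lambda|\le\delta,\qquad
 |D_{\eta^3}(L(X))-\Lambda|\le\delta.
\end{equation}
Fix any value of $X$ satisfying \eqref{eq:good}. All bounds below are
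uniform in this value.

\textit{Step 1: count the small singular values.}
Take a singular value decomposition $L(X)=\sum_{i=1}^{mN}\sigma_iu_iv_i^*$,
and let $r$ be the number of indices with $\sigma_i\le\eta^2$. The ratio
$(\sigma^2+\eta^2)/(\sigma^2+\eta^6)$ exceeds one, decreases in $\sigma$,
and equals $\eta^{-2}$ at $\sigma=\eta^2$. Hence
\[
 \frac r8\log n
 \le\frac12\sum_i\log\frac{\sigma_i^2+\eta^2}{\sigma_i^2+\eta^6}
 =N\bigl(D_\eta(L(X))-D_{\eta^3}(L(X))\bigr)\le2\delta n.
\]
By the choice of $\delta$ and \eqref{eq:width}, this gives $\ell r\le n-N$.

\textit{Step 2: construct a good border.}
The matrix $E=\sum_{\sigma_i\le\eta^2}u_iv_i^*$ has rank $r$ and norm at
most one. Let $Y\in M_n(\C)^k$ be the tuple given by
Lemma~\ref{lem:border}. The singular values $\sigma_i'$ of $L(X)+E$ are
$\sigma_i+1$ if $\sigma_i\le\eta^2$ and $\sigma_i$ otherwise. In both cases
$\sigma_i^2+\eta^6\le(1+\eta^2)\sigma_i'^2$. Since $N/n\to1$, we get for
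large $n$
\begin{equation}\label{eq:witness}
 \log|\det L(Y)|=\sum_i\log\sigma_i'
 \ge N\bigl(D_{\eta^3}(L(X))-m\eta^2/2\bigr)\ge n(\Lambda-2t).
\end{equation}

\textit{Step 3: pass to the Gaussian border.}
Let $\xi\in\R^M$, with $M\le kn^2$, list the coordinates of
$\sqrt n\,G^{(n)}$ that belong to the border. It is a standard Gaussian
vector independent of $X$. With $X$ fixed, write $\det L(G^{(n)})=f(\xi)$.
The entries of $L(G^{(n)})$ are affine in $\xi$, and those that depend on
$\xi$ lie in a union of $m(n-N)$ rows and $m(n-N)$ columns. So $f$ is a
polynomial of degree at most
\[
 d=2m(n-N)\le\frac{10m\epsilon n}{\log n}.
\]
Complex values of the coordinates give all complex borders. Thus
$\det L(Y)=f(w)$ for some $w\in\C^M$ with $\|w\|^2\le k\ell^2n^3$. By
\eqref{eq:witness}, Markov's inequality and Lemma~\ref{lem:remez},
\[
 \Pp\{D(L(G^{(n)}))<\Lambda-3t\mid X\}
 \le\Pp_\xi\{|f(\xi)|<e^{-tn}|f(w)|\}
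 \le Cn^{3/2}e^{-tn/(2d)}.
\]
Our choice of $\epsilon$ gives $tn/(2d)\ge(q+2)\log n$, so the right side
is $O(n^{-q})$. Integrating over the values of $X$ that satisfy
\eqref{eq:good} proves \eqref{eq:goal}.
\end{proof}

\end{document}
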